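\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{df}{Definition}

\begin{document}
\title{\bf Polynomial growth of the derivative on three--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the $C^1$--flows without fixed points on closed $3$--manifolds whose transverse derivative grows, up to a bounded factor, at the same unbounded subexponential rate at all points. No invariant measure, recurrence or geometric structure is assumed. The rate is always linear. Up to a double cover, the flow is a family of linear flows on tori, or a special flow over an Anzai skew product of non--zero degree, or its orbits are the stable sets of a reparametrized geodesic flow on a compact quotient of $\widetilde{SL}_2(\R)$. In the last case a H\"older condition forces the orbits to be horocycles, and we construct non--algebraic examples for which this conclusion fails. We also give an application to volume--preserving diffeomorphisms of $3$--manifolds.
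\end{abstract}

\section{Introduction}

Consider a smooth dynamical system on a closed manifold. How much of the system, and of the manifold, can be recovered from the growth of its derivative? On tori the answer is classical at both ends of the scale. Bounded growth leads to rotations \cite{Her}, and Anosov diffeomorphisms are conjugate to automorphisms \cite{Man}. The systems in between are called parabolic. They are understood through examples, chiefly nilflows, horocycle flows and their time changes, and have no general theory (see the introduction of \cite{AFRU}).

Fr\c{a}czek proposed to classify the systems with polynomial growth, and proved the following.

\begin{prop}[\cite{Fr}]\label{old}
Let $f$ be an ergodic volume--preserving $C^2$--diffeomorphism of $\tor^3$. If $\tau>0$ and $n^{-\tau}Df^n$ converges uniformly to a non--zero function of class $C^1$, then $\tau\in\{1,2\}$ and $f$ is conjugate to a two--step skew product over a rotation.
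\end{prop}

He later treated arbitrary surfaces, where again only skew products on the torus occur \cite{Fr2}. The horocycle flow lies outside these results. The known classifications in dimension three which do include it start from a smooth invariant Lorentz metric (Zeghib \cite{Ze}, Frances \cite{Fra}). A differentiable invariant structure is also the starting point for Riemannian flows \cite{Ca} and for diffeomorphisms with constant derivative in a frame \cite{AM}.

In this paper we solve the classification problem for flows on all closed $3$--manifolds, assuming only that the growth is uniform. A typical hypothesis is
\[ c\,t^{\tau}\leq\|P_t(x)\|\leq C\,t^{\tau}\qquad(x\in M,\ t\geq1),\]
where $P_t$ is the derivative transverse to the flow. We show that then $\tau=1$ and that there are only three kinds of such flows, modelled on the geodesic flow of a flat torus, the Heisenberg nilflow and the horocycle flow. In particular, growth alone produces a hyperbolic structure and a geodesic flow which renormalizes the given flow, unless the manifold is covered by a torus bundle.

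The main theorems are stated in Section~\ref{flows}, where we also construct an invariant foliation. In Section~\ref{hol} we show that its holonomy is governed by a single constant $\kappa$. The cases $\kappa=0$ and $\kappa\neq0$ occupy Sections~\ref{skew} and~\ref{horo}. In Section~\ref{diffeo} we take up the quadratic case of Proposition~\ref{old} on an arbitrary $3$--manifold, for uniquely ergodic maps. In Section~\ref{exotic} we construct non--algebraic $C^1$ examples. We do not know whether such examples can be $C^\infty$.

The use of shear to gain invariance in a new direction is due to Hedlund \cite{He} and Ratner \cite{Ra}. Passing through a transverse projective structure, and straightening maps by averaging along orbits, are ideas from Ghys's work on Anosov flows \cite{Gh1,Gh2}. His projective structure needs two derivatives of the holonomy. We have only one, and the shear replaces the second.

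\section{Flows with uniform parabolic growth}\label{flows}

Let $M$ be a closed connected smooth $3$--manifold, $X$ a nowhere vanishing vector field of class $C^1$, and $\phi_t$ its flow. The derivative of $\phi_t$ induces linear maps $P_t(x):N_x\to N_{\phi_tx}$ of the normal bundle $N=TM/\R X$. Fix a Riemannian metric and put $\rho(t)=\max_x\|P_t(x)\|$. The letter $C$ stands for positive constants which may change from line to line, and $A\asymp B$ means $C^{-1}\leq A/B\leq C$.

\begin{df}
{\em The flow $\phi$ has} uniform parabolic growth {\em if $\rho$ is unbounded on $[0,\infty)$, $\limsup_{t\to+\infty}t^{-1}\log\rho(t)\leq0$, and there is $K$ such that $\|P_t(x)\|\geq\rho(t)/K$ for all $x\in M$, $t\geq0$.}
\end{df}

The following flows, and all their $C^1$ time changes, have this property.

\medskip
{\bf Example 1.} The flow of $\cos(2\pi x_3)\partial_1+\sin(2\pi x_3)\partial_2$ on $\tor^3$.

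\medskip
{\bf Example 2.} The special flow, under a $C^1$ roof, over an {\em Anzai skew product}
\begin{equation}\label{anzai}
\tor^2\ni(x_1,x_2)\longmapsto(x_1+\alpha,\ x_2+\psi(x_1)),\qquad\alpha\notin\mathbb{Q},\quad\deg\psi\neq0,
\end{equation}
with $\psi$ of class $C^1$. Minimal Heisenberg nilflows are of this form.

\medskip
{\bf Example 3.} Let $G=PSL_2(\R)$, let $\tilde G$ be its universal cover and $\Gamma\subset\tilde G$ a cocompact lattice. The one--parameter groups $z\mapsto e^sz$ and $z\mapsto z+t$ act on $\Gamma\backslash\tilde G$ from the right as the {\em geodesic flow} and the {\em horocycle flow}. The latter has uniform parabolic growth.

\begin{df}
{\em We call $\phi$ a} generalized horocycle flow {\em if $M$ can be identified, by a homeomorphism, with a compact quotient $\Gamma\backslash\tilde G$ so that the following holds. There is a continuous flow $Y$ with the same oriented orbits as the geodesic flow, and the same period on each closed orbit, such that the orbits of $\phi$ are the stable sets
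$\{y:\lim_{s\to+\infty}d(Y_sx,Y_sy)=0\}$.}
\end{df}

If $Y$ is the geodesic flow itself, this says that $\phi$ is topologically orbit equivalent to the horocycle flow. Our main results are the next two theorems.

\begin{theo}\label{main}
If $\phi$ has uniform parabolic growth, then $\rho(t)\asymp t$ for $t\geq1$, and one of the following holds.
\begin{itemize}
\item[(a)] A cover of $M$ of degree at most two fibres over the circle, the fibres are invariant tori, and on each of them the flow is orbit equivalent to a linear flow.
\item[(b)] On a cover of degree at most two, $\phi$ is minimal and is topologically conjugate to a special flow over a skew product {\rm(\ref{anzai})} with continuous $\psi$.
\item[(c)] $\phi$ is a minimal generalized horocycle flow.
\end{itemize}
\end{theo}

\begin{theo}\label{holder}
In case {\rm(c)}, $\phi$ is topologically orbit equivalent to the horocycle flow under either of the following conditions:
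\begin{itemize}
\item[(i)] $N$ has a nowhere zero invariant section which is H\"older continuous;
\item[(ii)] $X$ is of class $C^2$ and, for some smooth Riemannian metric and some $\tau>0$, the functions $t^{-\tau}\|P_t\|$ converge uniformly to a positive function as $t\to+\infty$.
\end{itemize}
\end{theo}

\begin{cor}
A closed $3$--manifold carrying a flow with uniform parabolic growth is a quotient of $\tilde G$ or is covered by a torus bundle. In particular, there is no such flow on $S^3$ or on a hyperbolic manifold.
\end{cor}

The proofs take up the rest of this section and Sections~\ref{hol}--\ref{horo}, where $\phi$ is assumed to have uniform parabolic growth.

\begin{lem}\label{line}
There is a continuous invariant line field $E\subset N$ such that the maps $P_t$, $t\in\R$, change the norms in $E$ and in $N/E$ by a factor at most $K$.
\end{lem}

\pf Let $t_\ep$ maximize $\rho(t)e^{-\ep t}$ on $[0,\infty)$. As $\ep\to0$ we have $\rho(t_\ep)\to\infty$, hence $t_\ep\to\infty$. Moreover $\rho(t_\ep+s)\leq e^{\ep s}\rho(t_\ep)$ for $s\geq-t_\ep$.

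Let $v_\ep\in N_x$ be a unit vector along the longest axis of the image of the unit disc under $P_{t_\ep}(\phi_{-t_\ep}x)$. Then $|P_sv_\ep|\leq Ke^{\ep s}$, so a limit $v$ of these vectors satisfies $|P_sv|\leq K$ for all real $s$. The same construction for the adjoint of $P_{t_\ep}(x)$ gives a unit covector at $x$ all of whose images have norm at most $K$. This covector vanishes on $v$, because $|P_{t_\ep}v|/\|P_{t_\ep}(x)\|\to0$.

Since $P_t(x)$ is unbounded, the vectors with bounded orbit form exactly one line $E_x$. This line is invariant, and it is continuous because the bound $K$ is a closed condition. The lower bounds follow by invariance. \qed

Locally, choose continuous $1$--forms $\eta_0,\theta_0$ which vanish on $X$ and give a coframe of $N$, with $\theta_0(E)=0$. Transporting their signs along orbits, we have
\begin{equation}\label{tri}
\phi_t^*\theta_0=\mu_t\theta_0,\qquad\phi_t^*\eta_0=\lambda_t\eta_0+b_t\theta_0,\qquad\lambda_t,\mu_t\asymp1.
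\end{equation}
For a suitable large $T$ the function $|b_T|$ is large everywhere. The choices of orientations of $E$ and $N/E$ for which $b_T>0$ form a double cover of $M$, and we replace $M$ by a component of this cover. The forms can now be chosen globally, and $M$ is orientable. The entry $b_{nT}$ is a sum of $n$ positive terms, each comparable with $1$. Hence
\begin{equation}\label{lin}
b_t(x)=\vartheta t+O(1)\qquad\mbox{with }\vartheta=\vartheta(x,t)\asymp1,\quad t\in\R.
\end{equation}
This proves $\rho(t)\asymp t$. We may still reverse both orientations together.

Choose smooth vector fields $Z,W$ such that $(X,Z,W)$ is a frame, $Z$ is nearly tangent to $\ker\theta_0$, and $\theta_0(W)>0$. Orbits of $W$ are called {\em vertical}. Let $D_x$ be the small transverse disc obtained by flowing a vertical arc centred at $x$ along $Z$. An {\em $E$--arc} is a curve tangent to $\ker\theta_0$ in a surface transverse to $X$.

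Write $\Pi_t$ for the Poincar\'e map from $D_x$ to $D_{\phi_tx}$ along the orbit of $x$. It is defined on a curve through $x$ for as long as the images of the curve remain short. We have $\Pi_ty=\phi_{t'}y$, where $\partial t'/\partial t\in[1/2,2]$, and this derivative tends to $1$ as $d(\phi_tx,\Pi_ty)\to0$. The differential of $\Pi_t$ at $y$ is $P_{t'}(y)$.

\begin{lem}\label{fol}
The plane field $\ker\theta_0$ is tangent to a unique foliation $\F$, whose holonomy is locally bi--Lipschitz.
\end{lem}

\pf In a disc $D_x$ the $E$--arcs exist by Peano's theorem and are graphs over the $Z$--coordinate. Take two of them over the same interval. Join their ends by coordinate segments $c_1,c_2$ of lengths $w_1\geq w_2\geq0$, with $w_1>0$. Suppose that all four sides are shorter than $\delta_0$. Here $\delta_0\ll\delta_1$, and $\delta_1$ is small compared with the discs.

Follow the orbit of one vertex for time $t=\delta_1/w_1$. By (\ref{tri}) and (\ref{lin}), the images of the quadrilateral have length at most $C\delta_1$, so the Poincar\'e map is defined on it. The final image of $c_1$ is nearly tangent to $E$, and its ends are at least $\delta_1/C$ apart. The other three images have total length at most $C(\delta_0+\delta_1w_2/w_1)$. Therefore $w_2\geq w_1/C$.

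Thus the $E$--arcs are unique and have bi--Lipschitz holonomy. Their saturations by the flow are the plaques of $\F$. \qed

A {\em normalization} is a pair $(V,\theta)$, where $V$ is an invariant Borel section of $E$ with $\eta_0(V)\asymp1$, and $\theta$ is an invariant Borel multiple of $\theta_0$ with $\theta/\theta_0\asymp1$. One is obtained from the invariant norms $\sup_t|P_tv|$ on $E$ and $N/E$. Fix a normalization. Together with $X$ it defines an invariant probability measure $m$ equivalent to Lebesgue measure.

Let $V_s$ be the translation by $s$ along $E$--arcs, for the length in which $V$ is a unit vector. It commutes with the Poincar\'e maps. So it defines an action of $\R$ on the set of orbits of $\phi$, which is transitive on the orbits lying in any one leaf. The {\em height} of a path in a leaf is the sum of its signed $V$--displacements in successive flow boxes. The height is invariant under homotopy in the leaf, and it vanishes on orbit segments. Thus a simply connected leaf has a height function $r$, whose level sets are single orbits.

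\begin{lem}\label{shear}
There is $\delta_1>0$ with the following property. Let $c$ be a vertical arc of small length $w$ through $x$, parametrized by the signed $\theta_0$--length $y$ from $x$, and let $|t|w\leq\delta_1$. Then $\Pi_t$ is defined on $c$. So is the holonomy $h$ of $\F$ along the orbit segment from $x$ to $\phi_tx$, with values in the vertical through $\phi_tx$. Moreover,
\[\Pi_ty=V_{\sigma(y)}h(y),\qquad\sigma(y)=\vartheta ty+o(1),\qquad d(h(y),\phi_tx)=o(1),\]
where $\vartheta\asymp1$ and $o(1)\to0$ uniformly as $w\to0$. In particular the holonomy path from $y$ to $h(y)$ has height $-\sigma(y)$.
\end{lem}

\pf Let $t,y\geq0$; the other cases are symmetric. By (\ref{tri}) and (\ref{lin}), on the curve $\Pi_t[0,y]$ we have
\[\theta_0>0,\qquad\eta_0\geq-C\theta_0,\qquad\int\theta_0=O(w),\qquad\int\eta_0=\vartheta ty+O(w).\]
So this curve is short. As $w\to0$, such curves accumulate only on $E$--arcs (possibly trivial), and $\int\eta_0$ passes to the limit. By the uniqueness of $E$--arcs, the $E$--arc through $\Pi_ty$ meets the vertical through $\phi_tx$ at distance $o(1)$ from $\phi_tx$, after $\eta_0$--length $\vartheta ty+o(1)$. The intersection point depends continuously on $t$, so it is $h(y)$. \qed

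We will use the following consequence twice.
\begin{itemize}
\item[$(*)$] Let $x_n'\in D_{x_n}$ lie off the plaque of $x_n$, with $d(x_n,x_n')\to0$, and let $s>0$ be small. Then there are $T_n\to\infty$ such that, for any $t_n\in[T_n,2T_n]$, all limits of the pairs $(\phi_{t_n}x_n,\Pi_{t_n}x_n')$ have the form $(y,V_{s'}y)$ with $|s'|\asymp s$.
\end{itemize}
Indeed, $x_n'=V_{o(1)}y_n$ with $y_n$ on the vertical through $x_n$, and we take $T_n=s/|y_n|$.

\section{Holonomy of the invariant foliation}\label{hol}

\begin{lem}\label{mautner}
A bounded measurable $\phi$--invariant function is essentially constant on almost every plaque.
\end{lem}

\pf Let $u$ be such a function, chosen Borel and strictly invariant. After averaging $u\circ V_s$ over a short interval of $s$, we may assume that $u$ is Lipschitz on plaques. Suppose that its derivative along $V$ is not a.e.\ zero. Then, for some $s_0$, the invariant set
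\[A=\{x:u(V_sx)\neq u(x)\mbox{ for }0<|s|\leq s_0\}\]
has positive measure. Choose a compact $B\subset A$ with $m(B)>0.99\,m(A)$ on which $u$ is continuous. By the ergodic theorem there are $T_0$ and a set $B'\subset B$ of positive measure whose points spend more than $95\%$ of the time $[0,T]$ in $B$, for every $T\geq T_0$.

Plaques have measure zero, so we can find $x,x_n\in B'$ with $x_n\to x$ and $x_n$ off the plaque of $x$. Slide $x_n$ along its orbit into $D_x$ and apply $(*)$ with $s\ll s_0$. For large $n$ some $t_n\in[T_n,2T_n]$ puts both $\phi_{t_n}x$ and $\Pi_{t_n}x_n$ in $B$. In the limit we get $y,V_{s'}y\in B$ with $0<|s'|\leq s_0$ and
\[u(y)=u(x)=\lim u(x_n)=u(V_{s'}y).\]
This contradicts $y\in A$. \qed

\begin{lem}\label{kappa}
There are a bounded measurable function $\kappa$, constant on almost every leaf, and a measure $|\cdot|$ on vertical arcs, comparable with length, such that holonomy along paths of height $s$ multiplies this measure by $e^{\kappa s}$.
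\end{lem}

\pf In a flow box let $\xi$ be a Lipschitz first integral of $\F$ which is increasing and bi--Lipschitz on verticals. Then $\theta=p\,d\xi$ a.e., with $p\asymp1$ constant along orbit segments. For small $s$ the ratio $p(V_sx)/p(x)$ does not depend on the box and is $\phi$--invariant. By Lemma~\ref{mautner} it is constant on almost every plaque. Hence on almost every plaque $\log p$ agrees a.e.\ with an affine function of the height.

The slope $\kappa$ is bounded because $\log p$ is, and it is the same on overlapping plaques. Correct $p$ on a null set so that $\log p$ is exactly affine on these plaques. Then $p\,d\xi$ is the required measure. \qed

\begin{lem}\label{approach}
Let $a>0$ and let $c$ be a sufficiently short vertical arc on which $\kappa\geq a$ a.e. Transport $c$ by holonomy along the forward orbit of its lower end, or along the backward orbit of its upper end. Then the image $c_t$ is defined for all such $t$, and
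\[|c_t|\asymp\frac{1}{|t|+1/|c|},\]
with constants depending on $a$ but not on $c$.
\end{lem}

\pf Let $w$ be the length of $c$ and apply Lemma~\ref{shear}; in both cases $ty\geq0$. For $|t|\leq\delta_1/w$ we get $|c_t|\asymp|c|$. For $|t|=\delta_1/w$ we have $\sigma\geq-o(1)$ on $c$, and $\sigma\geq1/C$ on half of $c$. The holonomy multiplies the measure by $e^{-\kappa\sigma}$, so $|c_t|\leq q|c|$ for a fixed $q<1$. Now iterate. The durations of the successive stages are comparable with the reciprocals of the measures, which grow geometrically. This gives the estimate. \qed

Fix a small $\delta_*>0$. A {\em step} up or down from $x$ is the passage to the point at $\eta_0$--distance $\pm\delta_*$ on the $E$--arc through $x$ in $D_x$, together with the holonomy between the verticals through these two points. It is defined on a vertical neighbourhood of $x$ of a uniform size $\delta_2$.

\begin{lem}\label{sign}
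Suppose that $k=\operatorname{ess\,sup}\kappa>0$. Then every leaf is dense and $\operatorname{ess\,inf}\kappa>0$. If $V$ is continuous, then $\kappa=k$ a.e.
\end{lem}

\pf The holonomy paths of an upward step have heights in $[\delta_*/\Lambda,\Lambda\delta_*]$ for a constant $\Lambda$. If $V$ is continuous, we take $\eta_0(V)=1$, and then $\Lambda$ is as close to $1$ as we wish when $\delta_2$ is small. So for the claims on $\kappa$ it suffices to prove that $\kappa\geq a$ a.e.\ whenever $0<a<k/\Lambda^2$.

Choose $a'\in(a\Lambda^2,k)$. Near a density point there are vertical arcs $c_n$ with $|c_n|\to0$ and $\kappa>a'$ on at least half of $c_n$. Move $c_n$ up step by step until its measure first exceeds a fixed small multiple of $\delta_2$. The number $j_n$ of steps tends to infinity, and $e^{a'\delta_*j_n/\Lambda}|c_n|\leq C$. The part of the final arc where $\kappa<a$ has measure at most $e^{a\Lambda\delta_*j_n}|c_n|$, which tends to $0$. By Lemma~\ref{fol}, $\kappa\geq a$ a.e.\ on a limit of the final arcs. Thus $\kappa\geq a$ a.e.\ on some non--empty open saturated set.

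Let $U$ be any such set and suppose that $U\neq M$. Then some flow box contains an open interval of plaques in $U$ with an end plaque outside $U$. By Lemma~\ref{approach}, every point on these plaques close to the end plaque converges to $M\setminus U$ in forward or in backward time. This contradicts Poincar\'e recurrence for $m$. Hence $U=M$. The same argument now applies to every non--empty open saturated set, so all leaves are dense. \qed

Reversing both orientations changes the sign of $\kappa$. So we may assume that either $\kappa=0$ a.e., or $\kappa\geq a>0$ a.e.

Suppose that $\kappa=0$. Then $|\cdot|$ is invariant under holonomy. Integrating it we get a function $\xi$ on the universal cover $\tilde M$ with
\[\xi\circ\gamma=\xi+\alpha(\gamma),\qquad\gamma\in\Gamma:=\pi_1(M).\]
Each vertical line is mapped homeomorphically onto $\R$. Hence $\tilde M\cong\xi^{-1}(0)\times\R$, the level sets of $\xi$ are single simply connected leaves, and $\alpha\neq0$. If $\alpha(\Gamma)$ is dense, all leaves are dense in $M$.

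If $\alpha(\Gamma)$ is cyclic, the leaves are the fibres of a fibration over a circle. They are orientable and carry the field $X$, so they are tori. On each of them the height is a non--atomic transverse invariant measure of full support, so the flow is orbit equivalent to a linear one. This is case (a). From now on we may therefore assume that all leaves are dense.

\begin{lem}\label{minimal}
The flow $\phi$ is minimal.
\end{lem}

\pf Let $S$ be a minimal set.

{\em Case} 1: Some point of $S$ is a limit of points of $S$ lying off its plaque. By $(*)$, for every small $s$ there is a pair $y,V_{s'}y\in S$ with $s'\asymp s$. Move this pair by the flow and take limits. By minimality, every point of $S$ has other points of $S$ on its $E$--arc, on both sides, at distance comparable with $s$. A closed subset of an interval with this property has no gaps. So $S$ is a union of leaves, and $S=M$.

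{\em Case} 2: Locally $S$ lies in one plaque. Then $S$ is a compact subset of a leaf $L$, and $L$ is the union of the compact minimal sets $V_sS$. These sets are pairwise disjoint, for otherwise $s\mapsto V_sS$ would be periodic and $L$ would be compact. So $S$ meets each plaque in at most one orbit segment. Thus $V_sS$ is a closed orbit, of some period $T_s$, and $L$ is a cylinder.

If $\kappa=0$, the holonomy around $S$ is trivial. Take $y\in L$ on the vertical through a point $x\in S$, close to $x$ and distinct from it. By Lemma~\ref{shear}, after a suitable number of turns the orbit of $y$ passes through $V_\sigma y$ with $\sigma\neq0$. This contradicts disjointness.

Let $\kappa\geq a>0$. The holonomy along a chain of upward steps from $S$ to $V_sS$ conjugates the holonomies around these two orbits, and it expands the measure by at least $e^{as/C}$. By Lemma~\ref{approach}, after $n\to\infty$ turns around $V_sS$ a short arc with lower end on this orbit has measure comparable with $1/(nT_s)$. Hence $T_s\leq CT_0e^{-as/C}$ for arbitrarily large $s$. This is impossible, since $X$ has no zeros. \qed

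By the theorem of Gottschalk and Hedlund \cite{GH}, a bounded continuous real cocycle over a minimal flow is the coboundary of a continuous function. Applied to $\log\lambda_t$ and $\log\mu_t$, it gives a {\em continuous} normalization $(V,\theta)$, unique up to constant factors. We use it from now on, and take $\theta_0=\theta$, $\eta_0(V)=1$. By Lemma~\ref{sign}, $\kappa$ is now a constant.

In a flow box the height $r$, measured from a fixed vertical, is continuous. In the proof of Lemma~\ref{kappa} we have $p=p_0(\xi)e^{\kappa r}$. After reparametrizing $\xi$ we get $d\xi=e^{-\kappa r}\theta$ a.e. The right side is continuous, so $\xi$ is of class $C^1$. Consequently every holonomy map $h$ between $C^1$ transversals is of class $C^1$ and, with respect to $\theta$--length,
\begin{equation}\label{der}
\log h'(y)=\kappa\cdot(\mbox{height of the holonomy path from $y$ to $h(y)$}).
\end{equation}

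\section{Skew products}\label{skew}

Here we assume that $\kappa=0$ and prove (b). The form $\theta$ is closed, and its group of periods $\alpha(\Gamma)$ is dense. Following Tischler \cite{Ti}, approximate $\theta$ uniformly by a smooth closed form with rational periods. We see that $M$ fibres over the circle with fibres nearly tangent to $X$, so the fibres are tori. Since $b_1(M)\geq2$, the monodromy has the eigenvalue $1$. Therefore
\[\Gamma=\langle\gamma_0,\gamma_1,z:\ z\mbox{ is central},\ [\gamma_1,\gamma_0]=z^d\rangle\qquad\mbox{for some }d\in\Z.\]

Let $r:\tilde M\to\R$ be the height measured from one fixed vertical line. The continuous map $(\xi,r):\tilde M\to\R^2$ is onto, is injective on the discs $D_x$, and has the orbits as fibres. No orbit is closed, because the leaves are planes. Thus $(\xi,r)$ is a principal $\R$--bundle. The group $\Gamma$ acts on its base by
\[\gamma(\xi,r)=(\xi+\alpha(\gamma),\ r+\psi_\gamma(\xi)),\]
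with $\psi_\gamma$ continuous. We may assume that $\alpha(\gamma_0)=1$. After subtracting a function of $\xi$ from $r$, we may also assume that $\psi_{\gamma_0}=0$. We claim that the generators can be chosen so that $\Gamma_0=\langle\gamma_0,z\rangle\cong\Z^2$ acts properly on $\R^2$.

{\em Case} 1: $d\neq0$. Then $\alpha(z)=0$ and $\alpha(\gamma_1)$ is irrational. As $z$ is central, $\psi_z$ is invariant under translation by $\alpha(\Gamma)$, hence constant. If $\psi_z=0$, then all orbits in $M$ are closed and have the identity as a return map, contrary to (\ref{lin}). So $\psi_z\neq0$, which proves the claim.

{\em Case} 2: $d=0$. Choose the basis so that $\alpha(\gamma_1)$ and $\alpha(z)$ are both irrational. The functions $\psi_\gamma$ are $1$--periodic, and their means define a homomorphism $\bar\psi:\Gamma\to\R$. Unique ergodicity of irrational rotations gives
\begin{equation}\label{mean}
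\psi_\gamma=\bar\psi(\gamma)+o(|\gamma|)\quad\mbox{uniformly},
\end{equation}
where $|\gamma|$ is the word length. A leaf contains paths of height $n$ and length at most $Cn$, so $\bar\psi\neq0$. Exchanging $\gamma_1$ and $z$ if necessary, we have $\bar\psi(z)\neq0$. The claim follows from (\ref{mean}).

In both cases $\Sigma=\R^2/\Gamma_0$ is a torus, with the $C^1$--structure given by transversals to the flow. We can write $\tilde M/\Gamma_0=\Sigma\times\R$, with the flow acting on the second factor. A generator of $\Gamma/\Gamma_0$ acts by $(y,t)\mapsto(fy,t-T(y))$. This action is proper, so for large $n$ the $n$--th Birkhoff sum of $T$ has no zeros. Inverting the generator if necessary and replacing $T$ by a cohomologous Birkhoff average, we get $T>0$. Thus $\Sigma$ is a global section, and $\phi$ is a special flow over $f$.

In Case 1 the map $f$ has the form (\ref{anzai}) in the coordinates $(\xi,r/\psi_z)$, with degree $\pm d$. It remains to exclude Case 2, in which $f$ is homotopic to the identity.

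Let $\omega$ be a closed $1$--form on $\Sigma$ with periods $\bar\psi|_{\Gamma_0}$. By (\ref{mean}), for some large $R$ the integral of $\omega$ over every $E$--arc of height $R$ exceeds $1$. Let $c\subset\Sigma$ be a closed curve positively transverse to $E$. By (\ref{lin}), the length of $f^nc$ tends to infinity and its direction tends uniformly to that of $V$. Cutting $f^nc$ into pieces close to $E$--arcs of height $R$, we get $\int_{f^nc}\omega\to\infty$. This is impossible, since $f^nc$ is homotopic to $c$. So (b) holds.

\section{Horocycle flows}\label{horo}

Now let $\kappa\neq0$, and rescale $V$ so that $\kappa=1$. The cover taken in Section~\ref{flows} is then trivial. Indeed, a deck involution would reverse heights and preserve derivatives of holonomy, contrary to (\ref{der}).

Since $\F$ has no compact leaf, Novikov's theorem applies (\cite{No}; see \cite{So} for foliations of low regularity): the leaves in $\tilde M$ are simply connected, and each of them meets a transverse curve at most once. So the holonomy between two vertical arcs in $\tilde M$ which cross the same leaves does not depend on any choice of path.

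Replace $\eta_0$ by $T^{-1}\int_0^T\phi_t^*\eta_0\,dt$ with $T$ large. Then $b_t=\int_0^tb\circ\phi_s\,ds$ for a continuous function $b>0$. Lemma~\ref{shear} now has a sharper form.

\begin{lem}\label{move}
For every small $\ep>0$ there are $\delta\in(0,\ep)$ and $w_0>0$ such that, in the setting of Lemma~\ref{shear}, the conditions $w\leq w_0$ and $|b_t(x)|w\leq\delta$ imply
\[|\log h'(y)+b_t(x)y|\leq\ep\delta\qquad(y\in c).\]
\end{lem}

\pf The orbits of the points of $c$ stay within $C(\delta+w)$ of the orbit of $x$. If $\delta$ and $w$ are small, the integrals of $b$ along them therefore differ from $b_t(x)$ by a factor between $1-\ep/2$ and $1+\ep/2$. The proof of Lemma~\ref{shear} then gives $|\sigma(y)-b_t(x)y|\leq\ep\delta/2+o(1)$. Apply (\ref{der}). \qed

We call such a holonomy a {\em move} if it follows the forward orbit of the lower end or the backward orbit of the upper end. The move is {\em full} if $|b_t(x)|w=\delta$. A full move shortens the arc.

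For an increasing $C^1$--diffeomorphism $h$ between intervals put
\[\mathcal{D}h(y,y')=\frac{h'(y)\,h'(y')\,(y-y')^2}{(h(y)-h(y'))^2}.\]
This expression is multiplicative under composition and equals $1$ for M\"obius maps.

\begin{lem}\label{almost}
Let $h$ be the holonomy between two vertical arcs in $\tilde M$, both of length at most $w$. Then, uniformly as $w\to0$,
\[\|\log\mathcal{D}h\|_{\sup}\leq o(1)\,(1+\|\log h'\|_{\sup}).\]
\end{lem}

\pf Put $A=1+\|\log h'\|_{\sup}$. By (\ref{der}) the heights of the two lower ends differ by at most $A$. Bring the higher arc down by at most $CA$ steps, the last one possibly shorter, until the lower ends have the same height. The arcs stay short. In each step the logarithm of the derivative has oscillation $o(1)$, so these steps contribute $o(1)A$ to $\log\mathcal{D}h$.

The lower ends now lie on one orbit. Hence the remaining holonomy $h_1$, or its inverse, is a composition of forward moves, all full except the last. The arcs stay short by Lemma~\ref{approach}. Fix $\ep,\delta$ as in Lemma~\ref{move}. Consider the logarithm of the derivative at the upper end minus that at the lower end. Each full move lowers this difference by at least $\delta/2$, and the last move raises it by at most $2\ep\delta$. The oscillation of $\log h_1'$ is at most $CA$, so there are at most $CA/\delta$ moves.

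If $\log h_2'$ is affine and varies by at most $\delta$, a direct computation gives $|\log\mathcal{D}h_2|\leq\delta^2$. So a move has $|\log\mathcal{D}|\leq\delta^2+4\ep\delta\leq5\ep\delta$. All the moves together contribute at most $C\ep A$, and $\ep$ is arbitrary. \qed

The group $\Gamma=\pi_1(M)$ acts on the space of leaves of $\tilde M$ by $C^1$--maps, with dense orbits. If $\gamma$ fixes a leaf, its derivative there is called the {\em multiplier}.

\begin{lem}\label{proj}
There are a homomorphism $\chi:\Gamma\to G$ and a continuous $\chi$--equivariant map $\dev:\tilde M\to\R P^1$ which is constant on leaves and locally strictly increasing on verticals. If $\gamma$ fixes a leaf $L$, then its multiplier equals the derivative of $\chi(\gamma)$ at $\dev(L)$. If $V$ is H\"older, then $\dev$ is of class $C^1$, with positive derivative along verticals.
\end{lem}

\pf {\em Step} 1: {\em Rescaled coordinates.} Downward steps are uniform contractions. An infinite chain of them contains two points which are far apart in the chain and very close in $M$. This gives a short vertical arc $c$, crossing a compact interval $I$ of leaves, and $\gamma_0\in\Gamma$ which contracts $I$ into its interior. Let $L_0$ be the fixed leaf.

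Moving $c$ down we obtain arcs $c_n$ which cross exactly $I$ and whose lengths tend to $0$. Let $q$ be the logarithm of the ratio in which $L_0$ divides such an arc. By Lemma~\ref{move}, full moves of the two kinds change $q$ by $\pm\delta/2+O(\ep\delta)$. So, applying full moves, we can arrange that $|q|\leq1$ for every $c_n$.

Let $k_n:I\to[-1,1]$ be the affinely rescaled $\theta$--length on $c_n$. By Helly's theorem we may assume that $k_n$ converges pointwise to a non--decreasing function $k$. We have $k(L_0)\in(-1,1)$.

{\em Step} 2: {\em M\"obius limits.} Let $J\subset I$ be a non--degenerate compact interval with $\gamma J\subset I$. Assume one of the following:
\begin{itemize}
\item[(A)] $k$ is injective on $J$ and on $\gamma J$;
\item[(B)] $J=I$ and $\gamma$ fixes a leaf $L\in I$ with $k(L)\in(-1,1)$.
\end{itemize}
We claim that $k\circ\gamma=H_\gamma\circ k$ on $J$, where $H_\gamma\in G$ has no pole in the convex hull of $k(J)$. We also claim that at any fixed leaf $L\in J$ the multiplier equals $H_\gamma'(k(L))$.

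Put $H_n=k_n\gamma k_n^{-1}$ on $k_n(J)=[y_-,y_+]$. This is the holonomy between parts of $c_n$ and $\gamma^{-1}c_n$, rescaled by the same factor on both sides. Let $u_n=(H_n')^{-1/2}$ and $s_n=\|\log u_n\|_{\sup}$. Write $\approx$ for equality up to a factor $\exp(o(1)(1+s_n))$. Lemma~\ref{almost} says that
\begin{equation}\label{two}
u_n(y)\,u_n(y')\approx\frac{y'-y}{H_n(y')-H_n(y)}.
\end{equation}
Adding the increments of $H_n$ over $[y_-,y]$ and $[y,y_+]$, we get
\begin{equation}\label{three}
(y_+-y_-)\,u_n(y)\approx(y_+-y)\,u_n(y_-)+(y-y_-)\,u_n(y_+).
\end{equation}

In case (A), apply (\ref{two}) to the three pairs formed by the ends of $J$ and one interior leaf. The right sides have positive limits, so $|\log u_n(y_\pm)|\leq C+o(1)s_n$.

In case (B), the value of $u_n$ at $y=k_n(L)$ is determined by the multiplier, and this point stays away from $y_\pm=\pm1$. So (\ref{three}) bounds $u_n(y_\pm)$ from above. Since $|H_n|\leq1$, (\ref{two}) bounds them from below. We get the same estimate as in case (A).

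In either case (\ref{three}) yields $s_n\leq C+o(1)s_n$, so $s_n$ is bounded. By (\ref{three}) again, a subsequence of $u_n$ tends uniformly to a positive affine function. Hence $H_n$ tends in $C^1$ to a M\"obius map along this subsequence, which proves both claims.

{\em Step} 3: {\em Injectivity.} By (B), the map $H_{\gamma_0}$ sends $[-1,1]$ into itself and fixes $k(L_0)$ with derivative less than $1$. So it cannot fix both ends. Say $H_{\gamma_0}(1)<1$, and let $I'$ be the open interval between $L_0$ and the upper end of $\gamma_0I$. Then $k(I')\subset(-1,1)$.

The orbit of $L_0$ is dense, so every open subinterval of $I'$ contains $\gamma I$ for some $\gamma=\gamma'\gamma_0^j$. This $\gamma$ satisfies (B), and therefore $k$ is not constant on $\gamma I$. Thus $k$ is strictly increasing on $I'$.

{\em Step} 4: {\em Continuity.} Let $L\in I'$. Climb $j$ steps from the point $c\cap L$. Along a subsequence the resulting points converge modulo $\Gamma$, and a translate of the leaf through the limit belongs to $I'$. Descending again, we obtain elements $\gamma_j$ and a compact interval $J\subset I'$ with two properties: the leaves $\gamma_j^{-1}L$ converge to an interior point of $J$, and $\gamma_j$ maps $J$ into $I'$ with derivative tending uniformly to $0$.

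Choose $\gamma$ with $\gamma I\subset\operatorname{int}J$. Then $\gamma_j\gamma$ has a fixed leaf $L_j\in I'$ whose multiplier tends to $0$. By Step 2 this multiplier equals
\[H_{\gamma_j}'(k(\gamma L_j))\cdot H_\gamma'(k(L_j)).\]
The second factor is bounded below. The points $k(\gamma L_j)$ stay in a compact subset of the interior of the convex hull of $k(J)$. On this hull $(H_{\gamma_j}')^{-1/2}$ is positive and affine. Hence $H_{\gamma_j}'\to0$ locally uniformly in its interior. It follows that $k$ has arbitrarily small oscillation on suitable neighbourhoods of $L$.

{\em Step} 5: {\em Conclusion.} Thus $k|_{I'}$ is a homeomorphism onto an interval. The charts $k\circ\gamma^{-1}$ on $\gamma I'$ cover the space of leaves, and by (A) their transition maps are locally M\"obius. Let $\dev$ and $\chi$ be the developing map and the holonomy of this projective structure. The assertion on multipliers follows from Step 2.

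Suppose that $V$ is H\"older. The $E$--arcs are graphs which depend in a Lipschitz way on the initial point, so the height along a step is a H\"older function of that point. Downward steps contract geometrically. By (\ref{der}), the functions $\log k_n'$ obtained by descent alone are therefore bounded and equicontinuous. In this case we omit the moves in Step 1, which served only to keep $q$ bounded. The limit $k$ is then a $C^1$--diffeomorphism. \qed

\noindent{\bf End of the proof of Theorem~\ref{main}.} For $x\in\tilde M$ the set $A_x=\R P^1\setminus\{\dev(x)\}$ is an oriented affine line which depends only on the leaf of $x$. Let $W_\delta x$ be the point at signed $\theta$--distance $\delta$ from $x$ on its vertical. For a small $\delta>0$ put $z_0(x)=\dev(W_\delta x)\in A_x$.

By Lemma~\ref{approach} there is $T$ such that, for every $x$, the leaf of $W_\delta x$ passes strictly between $\phi_Tx$ and $W_\delta\phi_Tx$. This means that $z_0(\phi_Tx)>z_0(x)$. Hence the continuous equivariant map
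\[z(x)=\frac1T\int_0^Tz_0(\phi_tx)\,dt\in A_x\]
is strictly increasing along orbits. Therefore $(\dev,r,z)$, with $r$ a local height function, is locally injective. It is a chart by invariance of domain. In these charts let $Y_s$ fix $\dev$ and $z$ and add $s$ to $r$. This defines a continuous flow which commutes with $\Gamma$. It is complete, since $M$ is compact.

For a small $\delta'>0$ consider the positive vector
\[\ell_0(x)=\dev(W_{-\delta'}x)-\dev(W_{\delta'}x)\]
of the line $A_x$. By (\ref{der}), the holonomy from $x$ to $Y_1x$ has derivative $e$ at $x$, so it expands the vertical $\delta'$--neighbourhood of $x$. Thus $\ell_0(Y_1x)>\ell_0(x)$. The geometric mean $\ell(x)$ of $\ell_0(Y_sx)$ over $0\leq s\leq1$ is therefore strictly increasing along $Y$.

Let $\Phi(x)\in G$ be the M\"obius map with
\begin{equation}\label{Phi}
\infty\mapsto\dev(x),\qquad0\mapsto z(x),\qquad1\mapsto z(x)+\ell(x).
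\end{equation}
The map $\Phi:\tilde M\to G$ is continuous, $\chi$--equivariant and locally injective, hence a local homeomorphism. The pull--back of a left--invariant Riemannian metric on $G$ is $\Gamma$--invariant and therefore complete. So $\Phi$ is a covering. It identifies $\tilde M$ with $\tilde G$, and $\Gamma$ with a cocompact lattice acting on the left.

The geodesic flow fixes $\dev$ and $z$ and multiplies $\ell$ by $e^s$. So it has the same oriented orbits as $Y$, and the leaves of $\F$ are its weak stable leaves. Suppose that $\gamma x=Y_sx$. By (\ref{der}) the multiplier of $\gamma$ at the leaf of $x$ is $e^{-s}$. By Lemma~\ref{proj}, $s$ is then also the geodesic time from $x$ to $\gamma x$. Thus the periods agree.

Finally, two geodesic orbits are forward asymptotic if and only if they lie in one leaf. The height is uniformly continuous on leaves and grows at unit speed along $Y$. So $d(Y_sx,Y_sy)\to0$ if and only if $x$ and $y$ lie in one leaf at the same height, that is, on one orbit of $\phi$. This proves (c). \qed

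\noindent{\bf Proof of Theorem~\ref{holder}.} Assume (i). An invariant continuous section lies in $E$, and by minimality it is a constant multiple of $V$. So $V$ is H\"older and $\dev$ is of class $C^1$.

We now make a different choice of $\ell$ in (\ref{Phi}). Choose $\ell(x)$ so that the function $-1/(\Phi(x)^{-1}\circ\dev)$ has derivative $1$ at $x$ along the vertical, with respect to $\theta$. By (\ref{der}), on each leaf $\ell$ is a constant multiple of $e^r$. Thus $\Phi$ is again continuous, equivariant and locally injective, and it identifies $M$ with $\Gamma\backslash\tilde G$. The orbits of $\phi$ are now the level curves of $\ell$ in the leaves, and these are the orbits of the horocycle flow.

Assume (ii). Then $\|P_{t+s}(y)\|/\|P_t(y)\|\to1$ uniformly in $y$, for each $s$. So the proof of Lemma~\ref{line} gives the bound $1$ on $E$, and the positive unit section of $E$ is invariant. It remains to check that $E$ is H\"older.

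From $\rho(t)\asymp t$ and the chain rule we get $\|D\phi_t\|\leq Ct^2$ and $\|D^2\phi_t\|\leq Ct^7$ for $t\geq1$. Let $v'\in N$ be a unit vector at small distance $d$ from a unit vector of $E$, possibly based at another point. Then
\[t\,|\theta(v')|/C-C\leq|P_tv'|\leq1+Ct^7d.\]
Taking $t=d^{-1/7}$ gives $|\theta(v')|\leq Cd^{1/7}$. Thus (i) holds. \qed

\section{Volume--preserving diffeomorphisms of $3$--manifolds}\label{diffeo}

Every orientable $3$--manifold has a smooth frame. Once a frame is fixed, $Df^n(x)$ is a matrix and the hypothesis of Proposition~\ref{old} makes sense. The time--one map of the horocycle flow satisfies it with $\tau=2$. The next theorem is a converse.

\begin{theo}\label{maps}
Let $f$ be a uniquely ergodic $C^1$--diffeomorphism of $M$ preserving a smooth volume form. Suppose that, in some smooth frame, $n^{-\tau}Df^n$ converges uniformly to a non--zero function $g$, where $\tau>0$, $\tau\neq1$. Then $\tau=2$. If $M$ is not covered by a torus bundle, then a power of $f$ is the time--one map of a smooth generalized horocycle flow. If moreover $g$ is H\"older, this flow is topologically orbit equivalent to the horocycle flow.
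\end{theo}

\pf We begin as in \cite{Fr}. The map $f$ is minimal, so the chain rule gives
\[Df(y)g(x)=g(x),\qquad g(y)g(x)=0,\qquad g(fx)Df(x)=g(x)\]
for all $x,y$. Hence $g$ has rank one everywhere, and its image is constant. So $g=X\otimes\theta$, where $X$ is a smooth invariant vector field and $\theta$ is a continuous nowhere zero invariant form with $\theta(X)=0$.

Choose a smooth form $\zeta$ with $\zeta(X)=1$, and a continuous form $\eta$ with $\eta(X)=0$ such that $\zeta\wedge\eta\wedge\theta$ is the invariant volume, of total mass $1$. Then
\[f^{n*}\eta=\eta+b_n\theta,\qquad f^{n*}\zeta=\zeta+a_n\eta+c_n\theta,\qquad c_n/n^\tau\to1.\]
Here $a_n$ and $b_n$ are Birkhoff sums. So $a_n/n$ and $b_n/n$ converge uniformly to constants $\bar a$ and $\bar b$. We also have
\[a_m(y)\,b_n(f^{-n}y)=c_{n+m}(f^{-n}y)-c_n(f^{-n}y)-c_m(y).\]
The left side is a function of $m$ times a function of $n$. After rescaling, it follows that the kernel $(s+t)^\tau-s^\tau-t^\tau$ has rank at most one. So does its mixed derivative $\tau(\tau-1)(s+t)^{\tau-2}$. Hence $\tau=2$ and $\bar a\bar b=2$.

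Let $q$ be the coefficient of $\zeta\wedge\eta$ in $d\zeta$, and let $\bar q$ be its mean. Uniformly,
\[n^{-2}f^{n*}\zeta\to\theta,\qquad n^{-2}f^{n*}d\zeta=(q\circ f^n)\,\eta\wedge\theta+o(1).\]
Taking Ces\`aro means, we get $d\theta=\bar q\,\eta\wedge\theta$ in the sense of distributions. If $\bar q=0$, then $M$ is a torus bundle, as in Section~\ref{skew}. Assume from now on that $M$ is not covered by one, so that $\bar q\neq0$.

The flow $\phi_t$ of $X$ commutes with $f$. It preserves the volume by unique ergodicity. It also preserves $\theta$, as we see by differentiating $f^n\phi_t=\phi_tf^n$ and dividing by $n^2$. Hence
\[\phi_t^*\eta=\eta+b_t'\theta,\qquad\phi_t^*\zeta=\zeta+a_t'\eta+c_t'\theta,\qquad a_t'=\int_0^tq\circ\phi_s\,ds.\]
Comparing the $\theta$--components of $\phi_n^*f^{n*}\zeta$ and $f^{n*}\phi_n^*\zeta$ and integrating, we find
\[\int(a_n\circ\phi_n)\,b_n'=\int(a_n'\circ f^n)\,b_n.\]
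Division by $n^2$ gives $\bar a\int b_1'=\bar q\,\bar b\neq0$.

Commutation also gives $b_1'\circ f-b_1'=b_1\circ\phi_1-b_1$. So for every $\phi_1$--invariant probability measure $\mu$, the integral $\int b_1'\circ f^n\,d\mu$ is independent of $n$. By unique ergodicity of $f$ it equals $\int b_1'$. Therefore $b_n'/n$ converges uniformly to a non--zero constant, and $\phi$ has uniform parabolic growth.

By Theorem~\ref{main}, $\phi$ is a generalized horocycle flow. If $g$ is H\"older, so is the invariant section $V$ of $N$ defined by $\iota_V\iota_X\mathrm{vol}=\theta$, and Theorem~\ref{holder} applies.

It remains to embed a power of $f$ in $\phi$. The map $f$ preserves $\F$, and the induced automorphism of $\Gamma$ preserves multipliers. It descends to the Fuchsian group $\chi(\Gamma)$, which is $\Gamma$ modulo its centre. By Lemma~\ref{proj} it preserves translation lengths there. A cocompact Fuchsian group is determined up to isometry by its marked length spectrum, and it has finite index in its normalizer. So some lift $F$ of a power of $f$ acts trivially on $\chi(\Gamma)$.

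Then $\dev\circ F=\dev$ on the attracting fixed leaves of elements of $\Gamma$, and hence everywhere. Thus $F$ permutes the leaves like a central element of $\tilde G$. The group $\Gamma$ contains a subgroup of finite index of the centre. Passing to a further power $f^k$ and changing the lift, we may therefore assume that $F$ fixes every leaf.

As $F$ preserves $\theta$, formula (\ref{der}) shows that $x$ and $Fx$ have the same height. So $Fx=\phi_{c(x)}x$ with $c$ continuous. Only one lift of $f^k$ fixes all leaves, so $F$ commutes with $\Gamma$ and with the lifts of $f$. Thus $c$ is an $f$--invariant function on $M$, hence a constant. It is non--zero because $Df^n$ is unbounded. Rescaling $X$ finishes the proof. \qed

\section{Non--algebraic examples}\label{exotic}

We finally show that ``generalized'' cannot be omitted from Theorem~\ref{main}. Let $S$ be a closed orientable surface of genus at least two, $\mathcal{T}$ its Teichm\"uller space, and $M$ its unit tangent bundle.

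\begin{theo}
Arbitrarily $C^1$--close to the generator of a horocycle flow on $M$ there is a $C^1$ vector field whose flow has uniform parabolic growth and is not topologically orbit equivalent to the horocycle flow on any quotient $\Gamma\backslash\tilde G$.
\end{theo}

\pf For a hyperbolic metric let $U,A,W$ generate the stable horocycle flow, the geodesic flow $g_s$ and the unstable horocycle flow. Let $\zeta,\eta,\theta$ be the dual coframe. Consider the triple $(uU,\ A\bmod U,\ c\theta)$, with $u>0$ a smooth function and $c>0$ a constant. Its pull--back to $M$ by a smooth diffeomorphism homotopic to the natural identification will be called an {\em algebraic triple}. Each algebraic triple has an underlying metric in $\mathcal{T}$.

Take the closure of the algebraic triples in the $C^1\times C^0\times C^0$ topology. Let $\mathcal{P}$ be a small open neighbourhood, in this closure, of the triple of the given horocycle flow. It is a Baire space. For each triple in $\mathcal{P}$, the last two entries are nowhere zero and invariant under the flow of the first, and $b_1>0$ by continuity. So all these flows have uniform parabolic growth.

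For $\mu\in\mathcal{T}$ let $\pi_\mu:\tilde M\to\mathbb{H}^2$ be the projection to the universal cover of $(S,\mu)$, chosen continuously in $\mu$. Let $\mathcal{Z}(\mu,R)\subset\mathcal{P}$ consist of the triples for which the $\pi_\mu$--image of every orbit stays within distance $R$ of a horocycle. This property survives limits in $\mu$ and $C^0$--limits of the vector field within $\mathcal{P}$.

A flow which is orbit equivalent to a horocycle flow belongs to some $\mathcal{Z}(\mu,R)$, because any two continuous maps $\tilde M\to\mathbb{H}^2$ with the same equivariance are a bounded distance apart. So it suffices to prove that, for compact $\mathcal{K}\subset\mathcal{T}$, the closed set $\bigcup_{\mu\in\mathcal{K}}\mathcal{Z}(\mu,R)$ has empty interior.

We first note that an algebraic triple with metric $\mu_1$ lies in $\mathcal{Z}(\mu,R)$ only if $\mu=\mu_1$ (compare \cite{Mar}). Take a $\mu_1$--geodesic segment of length $s$. Let $\beta_s$ be the decrease along it of the $\mu$--Busemann function centred at the forward endpoint of the geodesic. This is a continuous function of the initial vector. Its variation along horocycle orbits is bounded independently of $s$. These orbits are dense \cite{He}, so the same bound holds on all of $M$. Evaluating $\beta_s/s$ on closed geodesics and letting $s\to\infty$, we see that the two marked length spectra are proportional. Both metrics have entropy one, so the spectra are equal and $\mu=\mu_1$.

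Now suppose that the interior is non--empty. It contains an algebraic triple, with some metric $\mu_1$, which we write as $(uU,A,c\theta)$. Choose a nearby metric $\mu_2\neq\mu_1$. It has an algebraic triple
\[U'=U+f_1A+f_2W,\qquad A'=(1+f_3)A+f_4W,\qquad\theta'=(1+f_5)\theta+f_6\eta+f_7\zeta,\]
in which the $C^1$--norms of the $f_i$ are at most a prescribed $\ep$. Pull it back by the geodesic flow $g_s$ of $\mu_1$ and rescale:
\begin{align*}
e^{-s}g_s^*U'&=U+e^{-s}(f_1\circ g_s)A+e^{-2s}(f_2\circ g_s)W,\\
g_s^*A'&=(1+f_3\circ g_s)A+e^{-s}(f_4\circ g_s)W,\\
e^{-s}g_s^*\theta'&=(1+f_5\circ g_s)\theta+e^{-s}(f_6\circ g_s)\eta+e^{-2s}(f_7\circ g_s)\zeta.
\end{align*}
Multiply the first line by $u$ and the last by $c$. Since $\|Dg_s\|\leq Ce^s$, the resulting algebraic triples are $C\ep$--close to $(uU,A,c\theta)$ for all $s\geq0$. For small $\ep$ they therefore lie in $\bigcup_{\mu\in\mathcal{K}}\mathcal{Z}(\mu,R)$. Their metric is $\mu_2$, so they lie in $\mathcal{Z}(\mu_2,R)$.

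As $s\to\infty$ their vector fields converge uniformly to $uU$. Hence the original triple also lies in $\mathcal{Z}(\mu_2,R)$. This gives $\mu_1=\mu_2$, a contradiction. \qed

\end{document}
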